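# Short proofs of the Chen–Kwasik theorems on symmetries of exotic K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kwasik showed that finite group actions on certain exotic K3 surfaces are strongly restricted. We give a short, elementary proof of their theorem on the induced action on the K3 lattice, by cutting the Kummer surface in half along a 3-torus. We also give short proofs of their other three main theorems. Their nonexistence theorem follows from a single homomorphism to $(\mathbb Q/\mathbb Z)^3$, which gives a stronger statement: for example, $A_4$ cannot act effectively.

## 1. Introduction

### The manifolds

Let $X_0$ be the Kummer surface obtained by resolving $T^4/\pm1$, where $T^4=(\mathbb R/\mathbb Z)^4$ has coordinates $\theta_0,\dots,\theta_3$. Choose $\delta_1,\delta_2,\delta_3\notin\{0,\frac12\}$, distinct up to sign. Let $T_j\subset X_0$ be the image of the torus $\{\theta_0=\delta_j,\ \theta_j=\frac14\}$, and let $t_j$ be its class. We identify $H_2$ with $H^2$.

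Fix pairwise coprime integers $1<d_1<d_2<d_3$. Knot surgery along the $T_j$, due to Fintushel and Stern [FS], gives a smooth manifold $X$ homeomorphic to $X_0$, called $X_\alpha$ in [CK]. Its intersection lattice is identified with $\Lambda=H_2(X_0;\mathbb Z)$, which is even and unimodular of signature $(3,19)$. Its Seiberg–Witten invariant is
$$SW_X=\pm\prod_{j=1}^3\bigl(1-e^{2d_jt_j}-e^{-2d_jt_j}\bigr).\tag{1}$$
So the basic classes are $2\sum\varepsilon_jd_jt_j$ with $\varepsilon_j\in\{0,\pm1\}$. We use nothing else about the surgery. Put
$$L=\langle t_1,t_2,t_3\rangle,\qquad W=L^\perp/L .$$
Lemma 1 shows that $W=W_1\oplus W_2$ with $W_i\cong -E_8$. We write $H$ for the hyperbolic plane.

### The results

Theorem A is the main result, [CK, Theorem 1.1]. Theorems B and D are [CK, Theorems 1.4 and 1.8]. Theorem C strengthens [CK, Theorem 1.7].

**Theorem A.** *Let $\mathbb Z_p$, with $p$ an odd prime, act smoothly on $X$.*

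1. *The action is trivial on a positive definite 3-dimensional subspace of $H^2(X;\mathbb R)$.*
2. *If $p\ge7$, there is an orthogonal decomposition $\Lambda=3H\oplus2(-E_8)$ into invariant summands, with trivial action on each $H$.*

An involution is of *odd type* if its lifts to the spin bundle have order 4.

**Theorem B.** *The fixed set of a smooth involution of $X$ of odd type is empty, or consists of two tori, or consists of spheres and at most one torus.*

**Theorem C.** *Let a finite group $G$ act smoothly and effectively on $X$. Let $P\supseteq[G,G]$ be the subgroup generated by all squares. There is a homomorphism $P\to(\mathbb Q/\mathbb Z)^3$ whose kernel has odd order. In particular, every 2-subgroup of $[G,G]$ is abelian of rank at most 3.*

Chen and Kwasik proved that $[G,G]$ contains no $(\mathbb Z_2)^4$, and no $Q_8$ whose elements of order 4 are conjugate in $G$. Theorem C removes the conjugacy hypothesis. It also excludes $A_4$, which is generated by squares and has commutator subgroup $(\mathbb Z_2)^2$. Hence it excludes the maximal symplectic K3 groups $L_2(7)$, $A_6$ and $S_5$, in addition to the six excluded in [CK].

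Put $\zeta=e^{2\pi i/p}$. A fixed point has *weights* $(a,b)$ if the generator acts there by $\mathrm{diag}(\zeta^a,\zeta^b)$. As in [CK, §3], the weights in the next statement describe oriented real representations, so they are taken up to order and a simultaneous sign. The letter $k$ denotes a nonzero residue mod $p$.

**Theorem D.** *Let $\mathbb Z_p$, with $p\ge5$ prime, preserve an orientation-compatible symplectic form on $X$ and act nontrivially on both $W_1$ and $W_2$. Then one of the following holds for the fixed set $F$.*

1. *$p=5$, and $F$ is 14 points with weights $2\times(k,k)$, $6\times(4k,3k)$, $2\times(2k,4k)$, $4\times(3k,3k)$.*
2. *$p=5$, and $F$ is four points with weights $(q,-q)$, $q=1,2,3,4$, together with at most two further pieces. Each piece is either a torus of square 0, or a $(-2)$-sphere of some normal weight $k$ together with three points of weights $2\times(-3k,-k)$, $(3k,3k)$.*
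3. *$p=7$, and $F$ is 10 points with weights $2\times(2k,3k)$, $2\times(-k,-k)$, $2\times(2k,4k)$, $4\times(-2k,k)$.*

### Previous proofs and what is new

The only earlier proofs I know are those of [CK], surveyed in [Ch]. The idea of studying the action on $L$ and $L^\perp/L$ is theirs. No result of [CK] is assumed below.

- **Theorem A.** The original proof identifies $W$ by constructing sixteen explicit classes and computing their intersections. It then treats $p>7$ and $p=7$ separately, using the classification of integral representations of $\mathbb Z_p$ and a theorem of Hambleton and Riehm. Here a symmetry of $X_0$ identifies $W$, and one index computation replaces the representation theory. Section 2 is the whole proof. Beyond (1) and elementary topology, it uses only standard facts about $E_8$: it is the only nonzero positive definite even unimodular lattice of rank at most 8, and it is spanned by an irreducible root system.
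- **Theorem C.** The original proof uses the conjugacy classes of $\mathrm{Aut}(E_8)$, normal forms of signed permutations, a fixed-point count for $Q_8$ and a case analysis. One alternating form replaces all of these.
- **Theorems B and D.** We keep the strategy and the gauge-theoretic inputs of [CK] and shorten the arguments. For Theorem D we remove the transversality and Gromov compactness argument, the explicit root computations and the numerical tables.

## 2. Proof of Theorem A

**Lemma 1.** *$L$ is primitive and isotropic of rank 3, and $W$ is the orthogonal sum of two copies $W_1,W_2$ of $-E_8$.*

*Proof.* The image $Y$ of $\{\theta_0=\frac14\}$ is a 3-torus. It cuts $X_0$ into the familiar halves
$$X_1=\{|\theta_0|\le\tfrac14\},\qquad X_2=\{|\theta_0-\tfrac12|\le\tfrac14\}.$$
Translation of $\theta_0$ by $\frac12$ induces an automorphism of $X_0$ that exchanges them. Sliding in the $\theta_0$-direction moves the $T_j$ to the three coordinate tori of $Y$. So $L$ is the image of $H_2(Y)$, and it is isotropic.

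The $(\theta_0,\theta_i)$-coordinate torus maps to a sphere in $T^4/\pm1$ through four singular points. Puncture it at those points, and cap it off inside the simply connected neighbourhoods of the exceptional spheres. The resulting cycle $v_i$ meets $Y$ in the $\theta_i$-circle. With suitable orientations, $v_i\cdot t_j=\delta_{ij}$. Thus $L$ is primitive of rank 3.

The substitution
$$v_i\ \mapsto\ v_i-\tfrac12(v_i\cdot v_i)\,t_i-\sum_{j<i}(v_i\cdot v_j)\,t_j\tag{2}$$
makes all products $v_i\cdot v_j$ zero, so the $v_i$ and $t_j$ span $3H$. The orthogonal complement of this span maps isomorphically to $W$. Hence $W$ is even, unimodular and negative definite of rank 16.

The Mayer–Vietoris boundary map $\Lambda\to H_1(Y)$ is intersection with $Y$, so its kernel is $L^\perp$. Therefore $W=W_1+W_2$, where $W_i$ is the image of $H_2(X_i)$. The $W_i$ are orthogonal, and the sum is direct because $W$ is definite. The translation exchanges them. So each is even, unimodular and negative definite of rank 8, and is therefore $-E_8$. ∎

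**Lemma 2.** *Every diffeomorphism of $X$ sends each $t_j$ to $\pm t_j$ and permutes $W_1,W_2$.*

*Proof.* It preserves orientation, since the signature is nonzero. So it preserves the convex hull of the basic classes, a parallelepiped with edge vectors $\pm4d_jt_j$. These have distinct divisibilities $4d_j$ in $\Lambda$, which proves the first claim.

A vector of square $-2$ in $W$ lies in $W_1$ or $W_2$. So the $W_i$ are the spans of the two irreducible components of the root system of $W$, and every isometry permutes them. ∎

Call a diffeomorphism *pure* if it fixes $L$ pointwise and preserves each $W_i$. By Lemma 2, all squares are pure. In particular, elements of odd order are pure.

**Lemma 3.** *Let $g$ be a diffeomorphism of finite order, and let $\Lambda\otimes\mathbb R=H^+\oplus H^-$ be the splitting given by an invariant metric. The projection $L\otimes\mathbb R\to H^+$ is an equivariant isomorphism.*

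*Proof.* Both spaces have dimension 3, and $H^-$ contains no nonzero isotropic vector. ∎

**Lemma 4.** *Let $g$ be an isometry of $E=-E_8$ of prime order $p\ge5$. Then either*

- **(a)** *$p\in\{5,7\}$, the group $E/(1-g)E$ is torsion-free, and $E^g$ has rank $9-p$ and determinant $p$; or*
- **(b)** *$p=5$, $E^g=0$, and $E/(1-g)E$ has order 25.*

*Proof.* On $N=(E^g)^\perp$, the characteristic polynomial of $g$ is $(1+x+\dots+x^{p-1})^m$ with $0<m(p-1)\le8$. So $\det(1-g|_N)=p^m$. If $m>1$, then $p=5$, $m=2$ and (b) holds.

Let $m=1$. As $E$ is unimodular and $N$ is primitive, orthogonal projection maps $E$ onto the dual lattice $N^*$. Hence
$$(1-g)E=(1-g)N^*\subseteq N\subseteq N^*,$$
and the total index is $p$. Now $N\ne N^*$, because $N$ is even and definite of rank 4 or 6. So $(1-g)E=N$, which is primitive, and $\det E^g=\det N=p$. ∎

**Proof of Theorem A.** A generator $g$ is pure, so part 1 follows from Lemma 3.

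Let $p\ge7$. A fixed vector in the image of $1-g$ is zero, as one sees by applying $1+g+\dots+g^{p-1}$. Thus
$$(1-g)\Lambda\cap L=0.\tag{3}$$
Let $M_i\subset L^\perp$ be the preimage of $W_i$. By (3), the projection maps $(1-g)M_i$ isomorphically onto $(1-g)W_i$. By Lemma 4, the latter is a direct summand, possibly zero, of the free abelian group $W_i$. So the inverse isomorphism extends to a linear section $W_i\to M_i$. Call its image $V_i$.

The $V_i$ are mutually orthogonal copies of $-E_8$. They are invariant because
$$(1-g)V_i\subseteq(1-g)M_i\subseteq V_i .$$
They are unimodular, so there is an invariant orthogonal decomposition $\Lambda=U\oplus V_1\oplus V_2$, with $U$ of rank 6.

The lattice $U$ contains the $t_j$ and the projections of the dual classes $v_i$, so $U\cong3H$ by (2). For $x\in U$, the vector $(1-g)x$ lies in $U\cap L^\perp=L$, because $g$ fixes $L$. It vanishes by (3), so $g$ is trivial on $U$. ∎

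## 3. Involutions: Theorems B and C

Let $g$ be a diffeomorphism of $X$ of prime order $p$, with fixed set $F$. The Lefschetz formula $\chi(F)=2+\operatorname{tr}(g|\Lambda)$ and Lemma 3 give
$$\chi(F)+\operatorname{Sign}(g)=2+2\operatorname{tr}(g|L),\tag{4}$$
where $\operatorname{Sign}(g)=\operatorname{tr}(g|H^+)-\operatorname{tr}(g|H^-)$. For $p=2$, the $G$-signature theorem [AS] says that $\operatorname{Sign}(g)=F\cdot F$.

We quote four general results.

- **(Br)** [Br, Theorem 1.8]. On a homotopy K3 surface, an involution of odd type has $\dim(H^+)^g=1$. Any other involution has exactly eight fixed points. In the odd case $F$ is a possibly empty surface [AB], and it is orientable [E1].
- **(Ed1)** [E2, Proposition 2.4]. If $F\neq\emptyset$, then $b_1(F;\mathbb F_p)$ is the number of cyclotomic summands of $\Lambda$, that is, $\dim H^1(\mathbb Z_p;\Lambda)$. Recall that for a lattice $M$, the group $H^1(\mathbb Z_p;M)$ is the torsion subgroup of $M/(1-g)M$.
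- **(Ed2)** [E2, Corollary 2.6]. If $F$ is a surface, every proper subset of its components is linearly independent in $H_2(X;\mathbb F_p)$.
- **(Adj)** The adjunction inequality [GS, §2.4]. Let $\Sigma\subset X$ be a closed connected oriented surface with $\Sigma^2\ge0$. If $\Sigma$ is a sphere, it is null-homologous. Otherwise $\chi(\Sigma)+\Sigma^2+|\beta\cdot\Sigma|\le0$ for every basic class $\beta$.

**Proof of Theorem B.** By (Br) and Lemma 3, $L^g$ has rank 1. So by (4), the numbers $e(\Sigma)=\chi(\Sigma)+\Sigma^2$ sum to zero over the components $\Sigma$ of $F$.

A null-homologous sphere component would be all of $F$ by (Ed2), and the sum would be 2. By (Adj) and evenness, every sphere component therefore has square at most $-2$. Together with (Adj) for the other components, this gives $e(\Sigma)\le0$ for all $\Sigma$. Hence $e(\Sigma)=0$ for all $\Sigma$.

A component of positive genus thus has $\Sigma^2=-\chi(\Sigma)\ge0$, and it lies in $L^\perp$ by (Adj). As $W$ is negative definite, $\Sigma$ is a torus with class in $L^g$. Two such tori are dependent mod 2, so by (Ed2) they make up all of $F$. ∎

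**Proof of Theorem C.**

*Step 1: the homomorphism.* All elements of $P$ are pure. By Maschke's theorem, the projection $L^\perp\to W\to W_1$ extends to a $P$-equivariant linear map $\pi:\Lambda\otimes\mathbb Q\to W_1\otimes\mathbb Q$. For $g\in P$ and $x\in\Lambda$ we have $gx-x\in L^\perp$, so $\pi(gx-x)\in W_1$. Define a bilinear form on $\Lambda$ by
$$\rho_g(x,y)=\pi(gx-x)\cdot\pi(y)\ \in\mathbb Q/\mathbb Z .$$
It vanishes for $y\in L^\perp$. It is alternating, because $\pi(gx-x)\cdot\pi(x)=-\frac12\pi(gx-x)^2$ and $W_1$ is even. So $\rho_g$ is an alternating form on $\Lambda/L^\perp\cong\mathbb Z^3$. The group of such forms is $(\mathbb Q/\mathbb Z)^3$. Since $hx\equiv x \bmod L^\perp$,
$$\rho_{gh}(x,y)=\rho_g(hx,y)+\rho_h(x,y)=\rho_g(x,y)+\rho_h(x,y).$$
Thus $\rho$ is a homomorphism. (It is an instance of the standard cup product $H^1(P;W_1)\times H^1(P;W_1)\to H^2(P;\mathbb Z)$.) It remains to show that $\rho_\tau\ne0$ for every involution $\tau\in P$.

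*Step 2: the lattice $S=(1-\tau)\Lambda$ is $-E_8$ with its form doubled.* For holomorphic symplectic involutions this is well known [Mo].

By Lemma 3, $\tau$ is trivial on $H^+$, so it has eight fixed points by (Br). Its trace on $\Lambda$ is then 6, and $\ker(1+\tau)$ is negative definite of rank 8. By (Ed1) this kernel equals $S$, so $S$ is primitive. The orthogonal projection $\frac12(1-\tau)$ therefore maps $\Lambda$ onto $S^*$, which gives
$$S=2S^* .$$
This says that $S$ with its form halved is unimodular.

The halved form is also even. Indeed $\frac12(x-\tau x)^2=x^2-x\cdot\tau x$, and $x\cdot\tau x$ is even, as observed by Edmonds [E2]: a generic surface $\Gamma$ representing $x$ misses the fixed points and is transverse to $\tau\Gamma$, and $\tau$ pairs off the points of $\Gamma\cap\tau\Gamma$. This proves the claim. In particular $S$ is orthogonally indecomposable and has determinant $2^8$.

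*Step 3: $\rho_\tau\neq0$.* Since $S\subset L^\perp$ and $S\cap L=0$, we may regard $S$ as a sublattice of $W$. It contains $(1-\tau)W$, so it spans the $(-1)$-eigenspace of $W\otimes\mathbb Q$.

Suppose $\rho_\tau=0$. Take $s=(1-\tau)x$ and $s'=(1-\tau)y$. The $W_1$-component $\pi(s)$ of $s$ lies in the $(-1)$-eigenspace, and
$$\pi(s)\cdot s'=\pi(s)\cdot\bigl(\pi(y)-\tau\pi(y)\bigr)=2\,\pi(s)\cdot\pi(y)\in2\mathbb Z .$$
So $\pi(s)\in2S^*=S$, and hence $S=(S\cap W_1)\oplus(S\cap W_2)$. By Step 2, $S$ lies in a single $W_i$, with index $2^4$.

Then $\tau$ is $-1$ on $W_i$ and $+1$ on the other summand, so $(1-\tau)W=2W_i$. As $\Lambda/L^\perp\cong\mathbb Z^3$, the group $S/2W_i$ is generated by three elements. So $S$ has index at least $2^5$ in $W_i$, a contradiction. ∎

## 4. Symplectic actions: Theorem D

Let $g$ generate the action, and let $K$ be the canonical class. By Lemma 4, $p$ is 5 or 7. By Lemma 3, $g$ is trivial on $H^+$. Using equivariant Darboux charts, choose an invariant compatible almost complex structure $J$ that is integrable near the isolated fixed points. In this section weights are taken with respect to $J$, and *curve* means irreducible $J$-holomorphic curve.

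We use positivity of intersections and the adjunction formula
$$C^2+K\cdot C=2(\text{genus}+\delta)-2,$$
where $\delta\ge0$ counts singularities [MS, Appendix E]. We also quote three general theorems, all of which are inputs to [CK] as well.

- **(T)** Taubes [T1, T2]. $K$ is a basic class. For every basic class $\beta$, the class $\frac12(K+\beta)$ is a possibly empty sum of curves.
- **(ET)** The equivariant version [CK0, Lemma 3.1], valid when $\dim(H^+)^g\ge2$. One can write $K=\sum n_iC_i$, with $n_i>0$ and $C_i$ curves, so that $Z=\bigcup C_i$ is invariant and every fixed point outside $Z$ is isolated with weights of the form $(k,-k)$. We call points with such weights *balanced*.
- **(Fa)** Fang [Fa], valid when $b_1=0$, $b^+\ge2$ and $g$ is trivial on $H^+$. Lift the $\mathbb Z_p$-action to the spin bundle. Let $m_j$ be the multiplicity of the character $g\mapsto\zeta^j$ in the Dirac index. If $2m_j\le b^+-1$ for all $j$, then $SW(0)\equiv0\bmod p$.

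### 4.1 The curves are orthogonal to $L$

Let $\mathcal C$ consist of the $C_i$ and the curves given by (T) for all 27 basic classes. The basic classes sum to zero, so some positive multiple of $K$ equals $\sum_{C\in\mathcal C}r_CC$ with all $r_C>0$.

If $K\cdot C<0$ for some $C\in\mathcal C$, then $C^2<0$. By evenness $C^2\le-2$, contradicting adjunction. Since $K^2=0$, it follows that $K\cdot C=0$ for all $C\in\mathcal C$. As in Zariski's lemma, this gives
$$\Bigl(\sum x_Cr_CC\Bigr)^2=-\tfrac12\sum_{C\ne C'}(x_C-x_{C'})^2\,r_Cr_{C'}\,C\cdot C'\le0 .$$
So the real span of $\mathcal C$ is negative semidefinite. It contains every basic class, and hence $L$. Isotropic vectors of a semidefinite space lie in its radical. Therefore every $C_i$ lies in $L^\perp$.

By adjunction, each $C_i$ is either an embedded $(-2)$-sphere, or has square 0 and $\text{genus}+\delta=1$. In the second case its class lies in $L$, so it is disjoint from the other curves.

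### 4.2 The pieces of the fixed set

**Lemma 5.** *$F$ is a disjoint union of balanced points and pieces of the following kinds.*

| Piece | Fixed set | Occurs for |
|---|---|---|
| $\mathrm I_0$ | torus of square 0 | $p=5,7$ |
| $\mathrm I_5$ | $(-2)$-sphere of normal weight $k$; $2\times(2k,-k)$, $(3k,3k)$ | $p=5$ |
| $\mathrm{II}(k)$ | $(2k,3k)$, $(-k,6k)$ | $p=7$ |
| $\mathrm{III}(k)$ | $(k,2k)$, $2\times(-k,4k)$ | $p=5,7$ |
| $\mathrm{IV}(k)$ | $(k,k)$, $3\times(-k,3k)$ | $p=5$ |

These local models appear in [CK0]. We derive them directly.

*Proof.* Fixed surfaces are $J$-holomorphic and lie in $Z$, so they are among the $C_i$. Let $D$ be a connected component of $Z$ that meets $F$.

Suppose $D$ is irreducible. Then $K\cdot D=0$ gives $D^2=0$, so $D$ is an embedded torus or a sphere with one singular point, of $\delta=1$. A torus is fixed pointwise, since it has no holomorphic automorphism of order 5 or 7 with a fixed point. This gives $\mathrm I_0$. A singular point is an isolated fixed point. So $J$ is integrable near it, and it is a node or an ordinary cusp.

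Suppose $D$ is reducible. It consists of $(-2)$-spheres, a positive combination of which is orthogonal to each of them. So its graph is an affine Dynkin diagram [BPV, §I.2]. A symmetry of order $p\geq5$ of such a diagram rotates a cycle, and would leave no fixed point in $D$. Thus $g$ preserves each sphere.

Deleting an affine vertex leaves an irreducible root lattice $R$, which embeds in $W_1^g$ or $W_2^g$ by §4.1. By Lemma 4, $\operatorname{rank}R\le9-p$, and equality forces $p\mid\det R$. Since $\det A_2=3$ and $\det D_4=4$, we get $R=A_1$ if $p=7$, and $R=A_n$ with $n\le4$ if $p=5$.

So, apart from tori, $D$ is one of the four configurations below. Its singular points are all fixed, because $p$ is odd. On each normalized sphere, $g$ is the identity or a rotation with opposite weights at the two poles. The bundle $\det TX$ has degree zero on each sphere, so its weight $\kappa=a+b$ is constant on $D\cap F$.

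- *A cycle of $n\le5$ spheres,* including the nodal case $n=1$. Let $a_i$ be the weight of the $i$-th sphere at its initial node. The nodes have weights $(-a_i,a_{i+1})$, so $a_{i+1}=a_i+\kappa$ and $n\kappa\equiv0 \bmod p$. If $\kappa=0$, all the fixed points are balanced, since weights $(0,0)$ are impossible. Otherwise $n=p=5$ and the $a_i$ run through all residues. This gives $\mathrm I_5$ with $k=\kappa$.
- *A cuspidal sphere.* The local ring of the cusp is $\mathbb C\{z^2,z^3\}$. So its weights are $(2k,3k)$, where $k$ is the weight on the normalization.
- *Two simply tangent spheres.* Their common tangent has weight $k\ne0$, since distinct fixed surfaces are disjoint. In eigencoordinates they are graphs of equivariant holomorphic functions whose difference vanishes to order exactly 2. So the weights are $(k,2k)$.
- *Three concurrent spheres,* with $p=5$. Three invariant tangent lines force weights $(k,k)$.

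In the last three cases the other pole of each sphere has weights $(-k,\kappa+k)$. This gives II, III and IV. For $p=5$, both points of II are balanced. ∎

### 4.3 Numerical constraints

Attach a number $\lambda$ to each component of $F$:
$$\lambda=\frac1{(1-\zeta^a)(1-\zeta^b)}\ \text{ for a point},\qquad
\lambda=\frac{1+\zeta^k}{(1-\zeta^k)^2}\ \text{ for a $(-2)$-sphere of normal weight $k$},$$
and $\lambda=0$ for a torus. These are the holomorphic Lefschetz terms. By the fixed-point formulas [AB, AS], the component contributes $4\operatorname{Re}\lambda$ to $\chi(F)+\operatorname{Sign}(g)$. It contributes $\nu=\zeta^{\kappa/2}\lambda$ to the Dirac index $\sum m_j\zeta^j$, where $\kappa/2$ is computed mod $p$.

Put $x=\zeta^k$. Adding fractions shows that the totals of $\lambda$ over II, III and IV are
$$\frac{1-x}{1-x^6},\qquad\frac{1-x}{1-x^4},\qquad\frac{1-x}{1-x^3}.$$
For $\mathrm I_5$, put $f(a)=1/(1-x^a)$. The three points give $(f(a)-f(a-1))/(1-x)$ for $a=2,3,4$. These telescope to $-(1+x)/(1-x)^2$ and cancel the sphere. So $\mathrm I_0$ and $\mathrm I_5$ contribute nothing to $\sum\lambda$ or $\sum\nu$. Using $x^p=1$, the other pieces contribute as follows.

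| $p$ | Piece | $\lambda$ | $\nu$ | Number of pieces |
|---|---|---|---|---|
| 7 | II | $-x$ | $-1$ | $v$ |
| 7 | III | $1+x^4$ | $x^2+x^{-2}$ | $w$ |
| 5 | III | $-x$ | $-1$ | $v$ |
| 5 | IV | $1+x^3$ | $x+x^{-1}$ | $w$ |

Let $u$ be the number of balanced points. Each has $\lambda=\nu=|1-x|^{-2}$.

**Signature.** By (4),
$$\operatorname{Re}\sum\lambda=2.\tag{5}$$
Sum this over the Galois conjugates, using $\sum_{j=1}^{p-1}|1-\zeta^j|^{-2}=(p^2-1)/12$. The result is
$$\tfrac{p^2-1}{12}\,u+v+(p-2)w=2(p-1).\tag{6}$$

**Integrality.** Since $\sum\nu\in\mathbb Z[\zeta]$, the total contribution of the balanced points lies in $\mathbb Z[\zeta]$. Multiply it by $(1-\zeta)^2$ and reduce modulo $1-\zeta$. This gives
$$\sum_{\text{balanced points}}k^{-2}\equiv0\pmod p.\tag{7}$$

**Fang's theorem.** The Dirac operator has index $\sum m_j=2$, so the number $\sum\nu$ determines the $m_j$. By (1), $SW(0)=\pm1$. So (Fa) gives
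$$m_j\ge2\quad\text{for some }j.\tag{8}$$

**Betti numbers.** Let $s$ be the number of summands $W_i$ in case (b) of Lemma 4. The trace of $g$ on $W_i$ is $8-p$ in case (a) and $-2$ in case (b). As $g$ is trivial on $L$ and $\Lambda/L^\perp$, we have $\chi(F)=8+\operatorname{tr}(g|W)$. Thus
$$\chi(F)=10\ \text{ if }p=7,\qquad\chi(F)=14-5s\ \text{ if }p=5.\tag{9}$$
Also $H^1(\mathbb Z_p;\mathbb Z)=0$. So $H^1(\mathbb Z_p;L^\perp)$ surjects onto $H^1(\mathbb Z_p;\Lambda)$ and injects into $H^1(\mathbb Z_p;W)$. The last group has dimension $2s$ by Lemma 4. By (Ed1),
$$F\text{ contains at most }s\text{ tori}.\tag{10}$$

### 4.4 Proof of Theorem D

**The case $p=7$.** Here $s=0$, so there are no tori. Equations (6) and (9) read
$$4u+v+5w=12,\qquad u+2v+3w=10,$$
and they give $u+w=2$. Since $-1$ is not a square mod 7, (7) forces $u=0$. Hence $v=w=2$.

If the two III pieces have parameters $l,l'$, then
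$$\sum\nu=-2+\zeta^{2l}+\zeta^{-2l}+\zeta^{2l'}+\zeta^{-2l'} .$$
By (8), $l'=\pm l$. If the two II pieces have parameters $k,k'$, then (5) becomes
$$\zeta^k+\zeta^{-k}+\zeta^{k'}+\zeta^{-k'}=2(\zeta^{4l}+\zeta^{-4l}).$$
The numbers $\zeta,\dots,\zeta^6$ are linearly independent over $\mathbb Q$, so $k,k'\in\{\pm4l\}$. Up to signs, $F$ is two copies each of $\mathrm{II}(k)$ and $\mathrm{III}(2k)$. This is case 3.

**The case $p=5$.** Equation (6) reads $2u+v+3w=8$, so $u\le4$. Each term of (7) is $\pm1$. So the balanced points form pairs with $k=\pm1$ and $k=\pm2$, and each pair contributes 1 to $\sum\nu$.

By (9), $u+3v+4w\le14$. This leaves four possibilities for $(u,v,w)$.

- $(2,4,0)$. Then $\sum\nu=-3=-2+\zeta+\zeta^2+\zeta^3+\zeta^4$, contradicting (8).
- $(2,1,1)$. Then $\sum\nu=\zeta^k+\zeta^{-k}$, contradicting (8).
- $(0,2,2)$. As for $p=7$, (8) shows that the two IV pieces have the same parameter $k$ up to sign. Then (5) shows that both III pieces have parameter $\pm3k=\mp2k$. These pieces already have Euler characteristic 14. By (9) and (10), $s=0$ and there are no other pieces. This is case 1.
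- $(4,0,0)$. The two balanced pairs are, up to signs, the four points $(q,-q)$. By (9) there are exactly $2-s$ pieces $\mathrm I_5$, and by (10) there are at most $s$ tori. This is case 2. ∎
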